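\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\title[Mixing actions of $0$-entropy]
{An elementary construction of free mixing actions of $0$-entropy
for amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of Danilenko's theorem that every countably infinite
amenable group $G$ has a free mixing action of $0$-entropy. The action is the
shift on $\{0,1\}^G$, and the invariant measure is given by an explicit formula.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a countably infinite amenable group. A measure preserving
action $T=(T_g)_{g\in G}$ on a standard probability space $(X,\mu)$ is
\emph{mixing} if $\lim_{g\to\infty}\mu(T_gA\cap B)=\mu(A)\mu(B)$ for any two
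measurable sets $A$ and $B$. It is \emph{free} if almost every point has trivial
stabilizer. For $G=\mathbb Z$, mixing has long been known to be compatible with
$0$-entropy: there are Gaussian examples \cite{Ne} and rank-one examples
\cite{Or}. Rudolph asked whether this is so for all $G$, and Danilenko
\cite{Da2} showed that it is. We give a simpler proof of his theorem, in the
following concrete form.

\begin{theorem}\label{main}
There is a shift-invariant Borel probability measure on $\{0,1\}^G$ for which
the shift action of $G$ is mixing, free and of $0$-entropy.
\end{theorem}

The action in \cite{Da2} is the Poisson suspension of an infinite measure
preserving $(C,F)$-action. Its mixing is deduced from \cite[Theorem~5.1]{Da1} and
the Fock space description of the suspension. Its freeness is arranged by
additional conditions on the parameters, with separate arguments for elements of
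finite and of infinite order. Another possible approach is via Gaussian actions.
These have $0$-entropy when the underlying representation is singular to the
regular one \cite{Ha}, \cite{Se}, and one can look for a mixing representation
of this kind with the help of \cite{Fi}.

Here we take a sparse Bernoulli subset of $G$, replace each of its points by a
copy of a finite set, and pass to a limit. A single counting estimate,
\eqref{key} below, gives both mixing and freeness, with no distinction between
cases. The only result quoted from ergodic theory is the Kolmogorov--Sinai
generator theorem.

Several ideas are borrowed. The products $C_1\cdots C_n$ of sets with few
repeated quotients, and the bound for the entropy by that of a rare event, come
from \cite{Da1} and \cite{Da2}; see also Ryzhikov's Sidon constructions for
$\mathbb Z$ \cite{Ry}. In fact, our measure is modelled on the factor of
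Danilenko's suspension that records which translates of a fixed set contain no
Poisson point. The simplification is that such a measure can be defined and
studied directly, without the infinite measure preserving action, its F\o lner
towers or its suspension. Unions of Poisson families of sets are studied in
general in \cite{FGS}. The principle that mixing survives a limit in which
correlations converge uniformly is familiar from \cite{Ti}.

\section{Random subsets of $G$}

Let $X:=\{0,1\}^G$ and $(T_gx)(s):=x(g^{-1}s)$. For a finite set $S\subset G$,
put
$$
Z(S):=\{x\in X\mid x(s)=0\text{ for all }s\in S\}.
$$
Then $T_gZ(S)=Z(gS)$ and $Z(R)\cap Z(S)=Z(R\cup S)$. The indicators $1_{Z(S)}$
are the monomials in the variables $1-x(s)$, so they span the space of functions
of finitely many coordinates. This space is dense in $C(X)$, and hence in
$L^2(X,\nu)$ for every Borel probability measure $\nu$.

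For a finite nonempty $D\subset G$, define $\pi_D\colon X\to X$ by
$$
(\pi_Dx)(s):=\max_{t\in D}x(st).
$$
This map commutes with $T$. Moreover, $\pi_D^{-1}Z(S)=Z(SD)$ and
$\pi_{DE}=\pi_D\circ\pi_E$.

For a finite $F\subset G$, let $H_\nu(F)$ be the Shannon entropy of the
distribution of $x|_F$ under $\nu$. Fix a right F\o lner sequence $(F_k)$, so
that $\#(F_kD)/\#F_k\to1$ for each finite nonempty $D$. By the generator theorem
(see \cite[Theorem~9.8]{KeLi}), if $\nu$ is $T$-invariant then the entropy of
$(X,\nu,T)$ is
\begin{equation}\label{ent}
h_\nu(T)=\lim_{k\to\infty}\frac{H_\nu(F_k)}{\#F_k}.\tag{1-1}
\end{equation}

We also need the classical greedy construction of Sidon sets.

\begin{lemma}\label{sidon}
For each $m\ge1$ there is $C\subset G$ with $\#C=m$ such that
$$
0\le m\,\#A-\#(AC)\le(\#A)^2\quad\text{for every finite }A\subset G.
$$
\end{lemma}

\begin{proof}
Since $G$ is infinite, we can choose $c_1,\dots,c_m$ one after another so that
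$c_j\notin\{c_pc_q^{-1}c_i\mid p,q,i<j\}$. Then the $c_j$ are pairwise distinct,
and so are the quotients $c_jc_i^{-1}$ with $i<j$.\footnote{The restriction
$i<j$ matters: if $g^2=1$ for all $g\in G$, then $c_jc_i^{-1}=c_ic_j^{-1}$.}
Let $C:=\{c_1,\dots,c_m\}$. The cardinality of $Ac_i\cap Ac_j$ is the number of
pairs $(a,b)\in A\times A$ with $a^{-1}b=c_jc_i^{-1}$, and a pair $(a,b)$
satisfies this equation for at most one choice of $i<j$. Therefore
$$
0\le\sum_j\#(Ac_j)-\#\bigcup_jAc_j\le\sum_{i<j}\#(Ac_i\cap Ac_j)\le(\#A)^2.
\qedhere
$$
\end{proof}

\section{Proof of Theorem \ref{main}}

The proof has four steps.

\medskip
\textsl{Step 1.} We construct the measure. Put $D_0:=\{1\}$ and $d_0:=1$. Given
$D_n$ and $d_n$, let $C_{n+1}$ be a set from Lemma~\ref{sidon} with
$\#C_{n+1}=10^{n+1}d_n$, and put
$$
D_{n+1}:=D_nC_{n+1},\qquad d_{n+1}:=d_n\,\#C_{n+1}.
$$
Thus $\#D_n\le d_n$. Let $\beta_n$ be the Bernoulli measure on $X$ under which
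each coordinate equals $0$ with probability $e^{-1/d_n}$. The measure
$\mu_n:=\beta_n\circ\pi_{D_n}^{-1}$ is $T$-invariant, and for every finite
$S\subset G$,
$$
\mu_n(Z(S))=e^{-w_n(S)},\qquad\text{where }w_n(S):=\frac{\#(SD_n)}{d_n}.
$$
Applying Lemma~\ref{sidon} to $A=SD_n$ and dividing by $d_{n+1}$, we get
$$
0\le w_n(S)-w_{n+1}(S)\le\frac{(\#S)^2d_n^2}{d_{n+1}}=\frac{(\#S)^2}{10^{n+1}}.
$$
Hence the limit $w(S):=\lim_nw_n(S)$ exists, and
\begin{equation}\label{key}
0\le w_n(S)-w(S)\le\frac{(\#S)^2}{9\cdot10^n}\qquad\text{for all }n\ge0.
\tag{2-1}
\end{equation}
Since the indicators $1_{Z(S)}$ span a dense subspace of $C(X)$, the measures
$\mu_n$ converge $*$-weakly to a $T$-invariant probability measure $\mu$ with
$$
\mu(Z(S))=e^{-w(S)}.
$$

\medskip
\textsl{Step 2.} We show that $(X,\mu,T)$ is mixing. Say that a sequence $(S_j)$
of finite subsets of $G$ \emph{escapes} if $\sup_j\#S_j<\infty$ and each element
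of $G$ lies in only finitely many $S_j$. We claim that for such a sequence,
\begin{equation}\label{ind}
\mu(B\cap Z(S_j))-\mu(B)\mu(Z(S_j))\to0
\quad\text{for every Borel }B\subset X.\tag{2-2}
\end{equation}
The span of the indicators $1_{Z(R)}$ is dense in $L^2(X,\mu)$, so it is enough
to take $B=Z(R)$ with $R$ finite. Let $K:=\#R+\sup_j\#S_j$ and fix $n$. For all
large $j$, the set $S_j$ misses the finite set $RD_nD_n^{-1}$. Then $RD_n$ and
$S_jD_n$ are disjoint, so $w_n(R\cup S_j)=w_n(R)+w_n(S_j)$. By \eqref{key},
$$
|w(R\cup S_j)-w(R)-w(S_j)|\le K^2\,10^{-n}\quad\text{for all large }j.
$$
As $n$ is arbitrary, the left-hand side tends to $0$. Thus
$e^{-w(R\cup S_j)}-e^{-w(R)}e^{-w(S_j)}\to0$, which is \eqref{ind} for $B=Z(R)$.

If $g_j\to\infty$ and $S$ is finite, then $(g_jS)$ escapes. So \eqref{ind} gives
$\mu(T_{g_j}A\cap B)\to\mu(A)\mu(B)$ for $A=Z(S)$ and every Borel $B$. By
density again, this holds for every Borel $A$.

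\medskip
\textsl{Step 3.} We show that the action is free. Let $g\ne1$ and
$B:=\{x\in X\mid T_gx=x\}$. Choose $s_j\to\infty$ in $G$ and put $S_j:=\{s_j\}$
and $S_j':=\{s_j,gs_j\}$. Both sequences escape. Every $x\in B$ satisfies
$x(gs_j)=x(s_j)$, so $B\cap Z(S_j)=B\cap Z(S_j')$. Hence, by \eqref{ind},
$$
\mu(B)\big(e^{-w(S_j)}-e^{-w(S_j')}\big)\to0.
$$
On the other hand, $w_0(S)=\#S$, so \eqref{key} with $n=0$ gives $w(S_j)\le1$
and $w(S_j')\ge2-\frac49>\frac32$. Therefore $\mu(B)=0$. Since $G$ is countable,
almost every point has trivial stabilizer.

\medskip
\textsl{Step 4.} We show that $h_\mu(T)=0$. Let $m>n\ge1$ and
$E:=C_{n+1}\cdots C_m$, so that $D_m=D_nE$ and $\#E\le d_m/d_n$. Let $z$ be a
random point of $X$ with distribution $\beta_m$, and put $y:=\pi_Ez$. For each
$s\in G$, the probability that $y(s)=1$ is at most
$$
\#E\cdot(1-e^{-1/d_m})\le\frac{\#E}{d_m}\le\frac1{d_n}<\frac12.
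$$
So $y(s)$ has entropy at most $\eta(1/d_n)$, where
$\eta(t):=-t\log t-(1-t)\log(1-t)$. The point $\pi_{D_n}y$ has distribution
$\mu_m$, and its restriction to a finite set $F$ is a function of $y|_{FD_n}$.
By subadditivity of Shannon entropy,
$$
H_{\mu_m}(F)\le\#(FD_n)\,\eta(1/d_n).
$$
Letting $m\to\infty$ with $F$ and $n$ fixed, we obtain the same bound for
$H_\mu(F)$. Now \eqref{ent} yields $h_\mu(T)\le\eta(1/d_n)$ for every $n\ge1$.
Since $d_n\to\infty$, we have $h_\mu(T)=0$.

\medskip
By Steps 2--4, the measure $\mu$ has all the properties stated in
Theorem~\ref{main}.\qed

\begin{remark}
The action is mixing of all orders. Indeed, let $S_1,\dots,S_r$ be finite, and
let $g_1,\dots,g_r$ vary so that $g_p^{-1}g_q\to\infty$ for $p\ne q$. The sets
$\bigcup_{q\ge2}g_1^{-1}g_qS_q$ escape. By \eqref{ind} with $B=Z(S_1)$,
invariance of $\mu$ and induction on $r$, we get
$\mu\big(\bigcap_qT_{g_q}Z(S_q)\big)\to\prod_q\mu(Z(S_q))$. This extends to
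arbitrary Borel sets by density.
\end{remark}

\end{document}
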